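\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[B-pluricanonical representations of surfaces]
{A short proof of the boundedness of log pluricanonical representations of log Calabi--Yau surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Jiang and Liu proved that B-pluricanonical representations of lc log Calabi--Yau surfaces of fixed index have bounded order. We give a short proof by classical surface theory. It yields a bound which is polynomial in the index.
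\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\Delta)$ be a projective connected lc pair with $m(K_X+\Delta)\sim 0$. Its B-birational self-maps act on the line $H^0(X,m(K_X+\Delta))$ through a character $\rho_m$, the B-pluricanonical representation. The image of $\rho_m$ is finite. This goes back to Nakamura--Ueno \cite{nu} and Deligne \cite[Section 14]{ueno}, and was extended to pairs by Fujino \cite{fujino-ab}, Gongyo \cite{gongyo}, and Fujino--Gongyo \cite{fg}.

To bound the indices of slc log Calabi--Yau pairs, one wants the order of this image to be bounded in terms of $m$ and $\dim X$ (cf. \cite[Conjecture 3.2]{fujino-index}, \cite[Conjecture 1.1]{jl}). Jiang and Liu obtained such a bound for surfaces \cite[Theorem 1.4]{jl}, and deduced the index conjecture for slc threefolds. We give a simpler proof of their theorem, with an explicit constant. Here $\varphi$ is the Euler function.

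\begin{thm}[{=Theorem \ref{thm-klt} + Theorem \ref{thm-nonklt}}]\label{main-thm}
Let $(S,B)$ be a projective connected lc pair of dimension $2$, and let $m$ be a positive integer with $m(K_S+B)\sim 0$. Then $\rho_m(\Bir(S,B))$ is finite, and its order $n$ satisfies
$$
\varphi(mn)\leq 22m^5.
$$
In particular, $|\rho_{km}(\Bir(S,B))|\leq 968m^9$ for every positive integer $k$.
\end{thm}

\begin{rem}
The last assertion follows from the first, because $\rho_{km}(g)=\rho_m(g)^k$ and $r\leq 2\varphi(r)^2$ for every positive integer $r$.
\end{rem}

For klt pairs, the proof in \cite{jl} rests on Alexeev's boundedness theorem \cite{alexeev}. It then constructs cyclic coverings in families \cite[Theorem 3.2]{jl}, using the global ACC \cite{hmx14} and the invariance of log plurigenera \cite{hmx18}. For non-klt pairs, it builds a dlt model on which certain lc centers are bounded in number and follows them under B-birational maps; a second argument uses Fujino's admissible sections. Boundedness has recently been established in every dimension, by OpenAI \cite[Theorem 6.1]{oai} for klt pairs and by Hu--Liu--Shen \cite[Corollary 1.5]{hls} for lc pairs. These works need much more machinery. For rationally connected pairs, the main case for us, \cite{oai} goes back to \cite[Theorem 3.2]{jl}, combined with the boundedness theorem of Han--Jiang \cite{hj}.

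We use no boundedness theorem, no family of pairs, and none of the finiteness theorems above. The deepest inputs are the classification of surfaces and one application of Kawamata--Viehweg vanishing. Let $\omega$ generate $H^0(S,m(K_S+B))$. If a set of complex numbers attached to a form scales with the form and is unchanged by blowups, then it is stable under every scalar by which a birational map multiplies the form. We apply this twice.
\begin{itemize}
\item In the klt case we take the periods of $\omega^{1/m}$. Their rank can be bounded on \emph{any} dense Zariski open subset. So we may pass to a minimal surface and discard the fibers of its ruling which are not transverse to the boundary. What remains is a bundle of punctured spheres over a punctured curve, and we only have to count the punctures.
\item In the non-klt case we take the double residues of $\omega$, of which there are at most six. If there are none, then the problem restricts to at most three curves.
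\end{itemize}

The division into two cases and the use of a cyclic covering are as in \cite{jl}. The main new step is the count on an open subset (Lemma \ref{lem-cover} and Proposition \ref{prop-open}), which replaces the boundedness theory. The sources of the other ideas are indicated where they are used.

As an application, we can locate the growth rate of the best constant.

\begin{cor}\label{cor-growth}
Let $N(m)$ be the maximum of $|\rho_m(\Bir(S,B))|$ over all pairs as in Theorem \ref{main-thm}. Then $N(m)>2m^3$ for $m\geq 2$, and $N(m)=O(m^4\log\log m)$ as $m\to\infty$.
\end{cor}

\section{Preliminaries}

\subsection{Notation and conventions}
The ground field is $\mathbb C$, and our terminology for singularities is that of \cite{km}. A \emph{pair} is normal and has an effective $\mathbb Q$-boundary, so a connected pair is irreducible. The prefix \emph{sub} allows negative coefficients. We write $B^{=1}$ for the sum of the components of $B$ with coefficient $1$, and $b_i$ for the $i$-th Betti number. We abbreviate ``simple normal crossing'' to \emph{snc}. A \emph{blowup} is the blowup of a point on a smooth surface.

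\subsection{Surfaces}
Besides resolution of singularities, the factorization of birational morphisms into blowups, and the Hodge index theorem, we use the following standard facts about a smooth projective surface $X$.
\begin{itemize}
\item[(F1)] If $\kappa(X)=-\infty$, then either $X\simeq\mathbb P^2$ or $X$ has a birational morphism onto a $\mathbb P^1$-bundle over a smooth curve \cite[Chapters III, V, VI]{be}.
\item[(F2)] If $K_X\sim 0$, then $X$ is a K3 or abelian surface, so $b_2(X)\leq 22$ \cite[Chapter VIII]{be}.
\item[(F3)] If $\Delta\geq 0$ and $\mult_x\Delta<1$, then $(X,\Delta)$ is klt near $x$ \cite[Theorem 4.5]{km}.
\item[(F4)] If $(X,\Delta)$ is klt and $L$ is a divisor with $L-(K_X+\Delta)$ nef and big, then $H^1(X,\mathcal O_X(L))=0$ (Kawamata--Viehweg vanishing, \cite[Theorem 2.70]{km} and Serre duality).
\end{itemize}

\subsection{B-birational maps}\label{sec-bir}
A birational self-map $g$ of a projective pair $(S,B)$ is \emph{B-birational} if $\alpha^*(K_S+B)=\beta^*(K_S+B)$ for a common resolution $\alpha,\beta\colon W\to S$ with $\beta=g\circ\alpha$. These maps form the group $\Bir(S,B)$, and $\rho_m$ is its action on $H^0(S,m(K_S+B))$ by pullback.

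From now on $(S,B)$ and $m$ are as in Theorem \ref{main-thm}. Fix a generator $\omega$ of $H^0(S,m(K_S+B))$, that is, a rational $m$-canonical form with $\dv(\omega)=-mB$. In particular $mB$ is integral.

A \emph{model} is a smooth projective surface $X$ with a birational map to $S$. We view $\omega$ as a form on $X$ and put
$$
B_X=-\tfrac1m\dv_X(\omega).
$$
The sub-pair $(X,B_X)$ is crepant to $(S,B)$. Thus $g$ is B-birational exactly when $\alpha^*\omega$ and $\beta^*\omega$ have the same divisor, and $\rho_m(\Bir(S,B))$ is the group
$$
G=\{\lambda\in\mathbb C^*\mid g^*\omega=\lambda\omega\text{ for some birational map }g\colon S\dashrightarrow S\}.
$$
It depends only on $\omega$ and the function field. Hence we may replace $(S,B)$ by $(X,B_X)$ whenever $B_X\geq 0$. This condition holds on the minimal resolution of $S$, and it is preserved by contracting $(-1)$-curves.

\subsection{Periods}
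The next lemma is the argument of Nakamura--Ueno and Deligne \cite[Proposition 14.4 and Theorem 14.10]{ueno}, except that the Betti number is taken on an open subset. That only the transcendental part of the cohomology matters is well known; see, for example, \cite[Lemma 2.5]{hls}.

\begin{lem}\label{lem-period}
Let $Y$ be a finite disjoint union of smooth projective surfaces, and let $\eta\neq 0$ be a holomorphic $2$-form on $Y$. Suppose that $g^*\eta=\mu\eta$ for a birational self-map $g$ of $Y$ and $\mu\in\mathbb C^*$. Then $\mu$ is a root of unity, and $[\mathbb Q(\mu):\mathbb Q]\leq b_2(V)$ for every dense Zariski open subset $V\subset Y$.
\end{lem}

\begin{proof}
The group of periods
$$
P(\eta)=\Big\{\int_\gamma\eta\ \Big|\ \gamma\in H_2(Y,\mathbb Z)\Big\}\subset\mathbb C
$$
is finitely generated. It is non-zero, since $\int_Y\eta\wedge\bar\eta>0$ shows that $\eta$ is not exact. Take a common resolution $\alpha,\beta\colon W\to Y$ with $\beta=g\circ\alpha$. Blowups are surjective on $H_2(-,\mathbb Z)$, so
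$$
P(\eta)=P(\beta^*\eta)=\mu P(\alpha^*\eta)=\mu P(\eta).
$$
Hence $\mu$ is an algebraic integer of degree at most $\rank P(\eta)$.

As $g$ preserves the integral $\int_Y\eta\wedge\bar\eta$, we have $|\mu|=1$. The same applies to the conjugate of $(Y,\eta,g)$ by any field automorphism of $\mathbb C$. So all conjugates of $\mu$ have absolute value $1$, and $\mu$ is a root of unity by Kronecker's theorem.

It remains to see that $\rank P(\eta)\leq b_2(V)$. Let $A\subset H_2(Y,\mathbb Q)$ be the span of the classes of algebraic curves. The Hodge index theorem gives $H_2(Y,\mathbb Q)=A\oplus A^\perp$. Since $\eta$ restricts to zero on curves, $\rank P(\eta)\leq\dim A^\perp$. In the exact sequence
$$
H_2(V,\mathbb Q)\to H_2(Y,\mathbb Q)\to H_2(Y,V;\mathbb Q)\simeq H^2(Y\setminus V,\mathbb Q),
$$
the second map records the intersection numbers with the curves in $Y\setminus V$. So it kills $A^\perp$, and $\dim A^\perp\leq b_2(V)$.
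\end{proof}

\subsection{Cyclic coverings}
Suppose that $S$ is smooth, and let $U\subset S\setminus\Supp B$ be a non-empty Zariski open subset. Put
$$
\tilde U=\{(x,\xi)\mid x\in U,\ \xi\in\textstyle\bigwedge^2T_x^*S,\ \xi^{\otimes m}=\omega(x)\}.
$$
The projection $p\colon\tilde U\to U$ is finite \'etale of degree $m$. The tautological $2$-form $\eta$ on $\tilde U$, whose value at $(x,\xi)$ is $p^*\xi$, vanishes nowhere and satisfies $\eta^{\otimes m}=p^*\omega$. We allow $\tilde U$ to be disconnected.

\begin{lem}[{cf. \cite[Proposition 4.9]{gongyo}, \cite[Lemma 2.7]{jl}}]\label{lem-cover}
If $(S,B)$ is klt, then $G$ is finite and $\varphi(m|G|)\leq b_2(\tilde U)$.
\end{lem}

\begin{proof}
On a log resolution of $(S,B)$, the measure $|\omega|^{2/m}$ locally has density $O(|x|^{-2a}|y|^{-2b})$ with $a,b<1$, so its total mass is finite. Hence $\eta$ is square integrable. It therefore has no poles on a smooth projective compactification $Y$ of $\tilde U$.

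Suppose that $g^*\omega=\lambda\omega$, and let $\mu$ be any $m$-th root of $\lambda$. The formula
$$
\tilde g(x,\xi)=\big(g(x),\ \mu\cdot(g^*)^{-1}\xi\big)
$$
defines a birational self-map of $\tilde U$, hence of $Y$, with $\tilde g^*\eta=\mu\eta$. By Lemma \ref{lem-period}, $\mu$ is a root of unity of degree at most $b_2(\tilde U)$. There are finitely many such numbers, so $G$ is finite. We may then take $\mu$ to be a primitive root of unity of order $m|G|$.
\end{proof}

\section{Proof of the main theorem}

We keep the notation of Subsection \ref{sec-bir}, and bound $|G|$ separately for klt and non-klt pairs.

\subsection{Klt case}

\begin{thm}\label{thm-klt}
If $(S,B)$ is klt, then $G$ is finite and $\varphi(m|G|)\leq 22m^5$.
\end{thm}

\begin{proof}
We may assume that $S$ is smooth and has no $(-1)$-curves. By Lemma \ref{lem-cover}, it is enough to find $U$ with $b_2(\tilde U)\leq 22m^5$.

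If $B=0$, take $U=S$, as in \cite[Proposition 3.6]{fujino-index}. Then $\tilde U$ is a disjoint union of at most $m$ smooth projective surfaces with trivial canonical bundle, so $b_2(\tilde U)\leq 22m$ by (F2).

If $B\neq 0$, then $\kappa(S)=-\infty$. By (F1), $S$ is $\mathbb P^2$ or a $\mathbb P^1$-bundle, and the next proposition applies.
\end{proof}

\begin{prop}\label{prop-open}
Suppose that $(S,B)$ is klt and that $S$ is $\mathbb P^2$ or a $\mathbb P^1$-bundle over a smooth curve. Then $b_2(\tilde U)\leq 16m^5$ for some non-empty Zariski open subset $U\subset S\setminus\Supp B$.
\end{prop}

\begin{proof}
Let $H$ be the reduced divisor $\Supp B$. The non-zero coefficients of $B$ lie in $[\frac1m,1-\frac1m]$ and $B\neq 0$, so $m\geq 2$ and $B\leq H\leq mB$.

We will choose $U$ to be a topological fiber bundle whose base $Z^\circ$ and fiber $F^\circ$ are connected affine curves. Then
\begin{equation}\label{eq-bundle}
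b_2(\tilde U)\leq m\cdot b_1(F^\circ)\cdot b_1(Z^\circ).
\end{equation}
Indeed, $Z^\circ$ and $F^\circ$ are homotopy equivalent to bouquets of circles. The fibers of $\tilde U\to Z^\circ$ are $m$-sheeted coverings of $F^\circ$, so their first cohomology groups form a local system $\mathbb L$ of rank at most $m\,b_1(F^\circ)$. By the Leray spectral sequence $H^2(\tilde U,\mathbb Q)\simeq H^1(Z^\circ,\mathbb L)$, which has dimension at most $b_1(Z^\circ)\rank\mathbb L$.

\medskip
\noindent\emph{Case 1: $S=\mathbb P^2$.}
Here $h=\deg H\leq 3m$. Project from a point outside $H$. The discriminant of $H\to\mathbb P^1$ is a non-zero binary form of degree $h(h-1)$. Choose $h(h-1)+1$ lines of the pencil, including those on which it vanishes, and let $U$ be the complement of $H$ and these lines. Then $F^\circ$ is $\mathbb C$ minus $h$ points, and \eqref{eq-bundle} gives
$$
b_2(\tilde U)\leq mh^2(h-1)\leq 27m^4\leq 16m^5.
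$$

\medskip
\noindent\emph{Case 2: $\pi\colon S=\mathbb P(\mathcal E)\to Z$ is a $\mathbb P^1$-bundle over a curve of genus $q$.}
Let $F$ be a fiber and $T=-K_{S/Z}$. Then
$$
T^2=F^2=0,\qquad T\cdot F=2,\qquad B\equiv T+(2-2q)F.
$$
In particular $h=H\cdot F$ satisfies $2\leq h\leq 2m$.

We first bound $T\cdot H$. Let $\Gamma$ be an irreducible curve, with coefficient $b\in[0,1-\frac1m]$ in $B$. By adjunction,
$$
-2\leq(K_S+\Gamma)\cdot\Gamma=(\Gamma-B)\cdot\Gamma\leq(1-b)\Gamma^2,
$$
which gives the standard estimate $\Gamma^2\geq -2m$ (cf. \cite[Section 1]{am}). Writing $\Gamma$ in the numerical basis $T,F$, we see that $\Gamma^2=(T\cdot\Gamma)(F\cdot\Gamma)$. If $\Gamma$ is not a fiber, then $F\cdot\Gamma\geq 1$ and so $T\cdot\Gamma\geq -2m$. Therefore $T+2mF$ is nef, and
\begin{equation}\label{eq-degree}
T\cdot H\leq(T+2mF)\cdot H\leq(T+2mF)\cdot mB=4m(m+1-q).
\end{equation}

The curve $H$ is defined by a family of binary forms of degree $h$, that is, by a section of $\Sym^h\mathcal E\otimes\mathcal L$ for a line bundle $\mathcal L$ on $Z$. Its discriminant is a section of $(\det\mathcal E)^{h(h-1)}\otimes\mathcal L^{2(h-1)}$, and it is non-zero because $H$ is reduced. The degree of this line bundle is
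$$
\delta=(h-1)(h\deg\mathcal E+2\deg\mathcal L)=(h-1)\,T\cdot H.
$$
So $T\cdot H\geq 0$, and all but at most $\delta$ fibers meet $H$ transversally in $h$ points. (The exceptions include the fibers contained in $H$.) Remove $\delta+1$ points from $Z$, including the zeros of the discriminant, to obtain $Z^\circ$. Then $U=\pi^{-1}(Z^\circ)\setminus H$ is a bundle of $h$-punctured spheres over $Z^\circ$. We have $b_1(F^\circ)=h-1\leq 2m-1$, and by \eqref{eq-degree},
$$
b_1(Z^\circ)=2q+\delta\leq 2q+4m(2m-1)(m+1-q)\leq 4m(2m-1)(m+1).
$$
Now \eqref{eq-bundle} gives
\[
b_2(\tilde U)\leq 4m^2(2m-1)^2(m+1)=4m^2(4m^3-3m+1)\leq 16m^5.\qedhere
\]
\end{proof}

\subsection{Non-klt case}

\begin{thm}\label{thm-nonklt}
If $(S,B)$ is not klt, then $|G|\leq\max\{18,6m\}$. In particular, $\varphi(m|G|)\leq 18m^2$.
\end{thm}

\begin{rem}
Restriction to lc centers is the method of \cite{fujino-ab,fg,jl}. Residues at different zero-dimensional centers are compared in \cite[Section 5]{fmm} and \cite[Appendix B]{abb}, following Koll\'ar \cite[Chapter 4]{kollar}; for the multiplier of a $2$-form on a surface, see also \cite[Section 4]{djs}. We keep track only of the \emph{values} of the residues. This makes it unnecessary to distinguish chains from cycles, to bound their lengths, or to know where a birational map sends a node.
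\end{rem}

For a model $X$, put $D_X=B_X^{=1}$. We call $X$ \emph{adapted} if $\Supp B_X$ is snc at every point of $D_X$ and $(X,B_X)$ is sub-klt outside $D_X$. A \emph{node} is a singular point of $D_X$.

\begin{lem}\label{lem-adapted}
\begin{enumerate}
\item There is an adapted model $X$ with $B_X\geq 0$.
\item Let $X'$ be the blowup of an adapted model $X$ at $x$. Then $X'$ is adapted, and the exceptional curve lies in $D_{X'}$ if and only if $x$ is a node.
\end{enumerate}
\end{lem}

\begin{proof}
The exceptional curve of the blowup at $x$ has coefficient $\mult_xB_X-1$.

(1) Starting from the minimal resolution, repeatedly blow up a point where the boundary has multiplicity at least $1$ and its support is not snc. The boundary stays effective. The process stops, since a fixed log resolution of the initial pair dominates every surface obtained. At each point of the last surface, the boundary has snc support or multiplicity less than $1$. This surface is adapted by (F3).

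(2) This is clear if $x\notin D_X$. If $x\in D_X$, then near $x$ we have $B_X=C+bC'$, where $C,C'$ are smooth transverse curves and $b\leq 1$ (possibly $b=0$). The total transform is snc, and the exceptional curve has coefficient $b$.
\end{proof}

For the rest of this subsection we assume, as we may, that $S$ is adapted and $B\geq 0$. Put $D=D_S$, which is non-zero because $(S,B)$ is not klt.

It is known that $D$ has at most two connected components (see \cite[Proposition 2.1]{fujino-ab}). A weaker bound is enough for us. It follows directly from the vanishing argument used for the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{km}.

\begin{lem}\label{lem-three}
The curve $D$ has at most $3$ connected components.
\end{lem}

\begin{proof}
Curves in $\mathbb P^2$ are connected. So by (F1) we may assume that $S$ has a fibration with general fiber $F\simeq\mathbb P^1$. Since $B\cdot F=2$, some component $\Gamma$ of $B$ has $\Gamma\cdot F>0$. For a small rational $\epsilon>0$, the divisor $F+\epsilon\Gamma$ is nef and big. Write $B-\epsilon\Gamma=D'+\Delta$ with $D'=\lfloor B-\epsilon\Gamma\rfloor$. Then $D'$ is $D$ or $D-\Gamma$, and $(S,\Delta)$ is klt because $S$ is adapted. As
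$$
F-D'\equiv K_S+\Delta+(F+\epsilon\Gamma),
$$
(F4) gives $H^1(S,\mathcal O_S(F-D'))=0$. Hence
$$
h^0(\mathcal O_{D'}(F))\leq h^0(\mathcal O_S(F))\leq h^0(\mathcal O_S)+h^0(\mathcal O_F)=2.
$$
The section defining $F$ is non-zero on each connected component of $D'$. So $D'$ has at most $2$ connected components, and $D$ has at most $3$.
\end{proof}

Let $C$ be an irreducible component of $D$. In local coordinates with $C=\{x=0\}$, write $\omega=f\cdot(\frac{dx}{x}\wedge dy)^{\otimes m}$. The Poincar\'e residue $\omega_C=f|_C\cdot(dy)^{\otimes m}$ is a well-defined rational $m$-canonical form on $C$, with divisor $-m(B-C)|_C$. Thus $\omega_C$ has no zeros, and its poles have order at most $m$, with equality exactly at the nodes. Taking degrees, we see that
\begin{itemize}
\item[$(*)$] either $C$ is elliptic and $\omega_C$ has no poles, or $C\simeq\mathbb P^1$ and the orders of the poles of $\omega_C$ add up to $2m$.
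\end{itemize}

At a node of any adapted model $X$, choose coordinates with $D_X=\{xy=0\}$ and write
\begin{equation}\label{eq-node}
\omega=u(x,y)\Big(\frac{dx}{x}\wedge\frac{dy}{y}\Big)^{\otimes m},
\end{equation}
where $u$ is a unit. Up to sign, $u(0,0)$ is the leading coefficient of the residue along either branch at its pole of order $m$. So the \emph{double residues} $\pm u(0,0)$ do not depend on the coordinates. Let $R(X,\omega)\subset\mathbb C^*$ be the set of double residues at all nodes.

\begin{lem}\label{lem-residue}
The set $R(X,\omega)$ is unchanged by blowups of an adapted model $X$, and $|R(S,\omega)|\leq 6$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-adapted}(2), blowing up a point other than a node does not affect the nodes. Blowing up a node replaces it by two nodes, with coordinates $(x,y/x)$ and $(x/y,y)$. The form $\frac{dx}{x}\wedge\frac{dy}{y}$ has the same expression in these coordinates, so by \eqref{eq-node} both have double residues $\pm u(0,0)$.

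If a component $C$ of $D$ contains two nodes, then by $(*)$ they are the only poles of $\omega_C$. Placing them at $z=0,\infty$ on $C\simeq\mathbb P^1$, we get $\omega_C=c\,(dz/z)^{\otimes m}$ with $c\in\mathbb C^*$, so both have double residues $\pm c$. Hence all nodes in one connected component of $D$ have the same double residues, and Lemma \ref{lem-three} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonklt}]
Let $\lambda\in G$. There are compositions of blowups $\alpha,\beta\colon W\to S$ with $\beta^*\omega=\lambda\alpha^*\omega$. These two forms have the same divisor, so they define the same curve $D_W$.

Suppose that $D$ has a node. By Lemma \ref{lem-residue},
$$
R(S,\omega)=R(W,\beta^*\omega)=\lambda R(W,\alpha^*\omega)=\lambda R(S,\omega).
$$
So $G$ acts freely on the non-empty set $R(S,\omega)$, and $|G|\leq 6$.

Suppose that $D$ has no node. Then $D$ is a disjoint union of at most $3$ smooth curves. By Lemma \ref{lem-adapted}(2), both $\alpha$ and $\beta$ map $D_W$ isomorphically onto $D$. Hence $\beta\circ\alpha^{-1}$ induces an automorphism $\sigma$ of $D$ which multiplies the residue of $\omega$ by $\lambda$. Fix a component $C$ of $D$, and $j\in\{1,2,3\}$ with $\sigma^j(C)=C$. Then $\tau=\sigma^j|_C$ satisfies $\tau^*\omega_C=\lambda^j\omega_C$.

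If $C$ is elliptic, then $\omega_C$ is the $m$-th power of a holomorphic $1$-form, on which $\tau$ acts by a root of unity of order at most $6$. If $C\simeq\mathbb P^1$, then the poles of $\omega_C$ have order less than $m$, so by $(*)$ their number is between $3$ and $2m$. As $\tau$ permutes them, it has finite order, and in a suitable coordinate it is a rotation $z\mapsto\zeta z$. Some pole differs from $0$ and $\infty$, and its orbit shows that $\tau$ has order at most $2m$.

Thus every element of $G$ has order at most $3\max\{6,2m\}$. Such a subgroup of $\mathbb C^*$ is finite, hence cyclic, so $|G|\leq\max\{18,6m\}$.
\end{proof}

\section{Applications}

The proof of Theorem \ref{main-thm} is complete. We finish by comparing its bound with an example.

\begin{proof}[Proof of Corollary \ref{cor-growth}]
The upper bound follows from Theorem \ref{main-thm}, since
$$
\liminf_{r\to\infty}\frac{\varphi(r)\log\log r}{r}>0
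$$
by \cite[Theorem 328]{hw}.

For the lower bound, let $m\geq 2$ and $d=2m(m+1)$. On $S=\mathbb P(1,1,2m)$, with coordinates $x,y,z$, consider the curve $C\in|-mK_S|$ defined by
$$
f=z^{m+1}+zy^{2m^2}+yx^{d-1}.
$$
It avoids the singular point of $S$, and it is smooth because the partial derivatives of $f$ vanish simultaneously only at the origin. So $(S,\frac1mC)$ is klt, and we can take
$$
\omega=f^{-1}(x\,dy\wedge dz-y\,dx\wedge dz+2mz\,dx\wedge dy)^{\otimes m}.
$$
Let $\zeta$ be a primitive root of unity of order $2m^2(d-1)$. The automorphism $(x,y,z)\mapsto(\zeta x,\zeta^{1-d}y,z)$ preserves $f$ and multiplies $\omega$ by $\zeta^{m(2-d)}$. Since $\gcd(2m(d-1),d-2)=2$, this number has order $m(d-1)>2m^3$.
\end{proof}

\end{document}
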